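\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sqnom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[A recursion for higher rank stable pairs]{A three-term recursion for higher rank stable pairs on K3 surfaces}
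\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bakker and Jorza for the Hodge
polynomials of the moduli spaces of higher rank stable pairs $\OO^n\to\E$ on a
K3 surface. Dividing a sheaf by a single section yields a three-term recursion
that passes from $n$ to $n+1$, and the formula satisfies this recursion by an
identity between $u$-integers. The argument uses neither Markman's duality nor a
matrix inversion, and it applies in every rank. We also deduce the modularity
theorem of Bakker and Jorza, in level one, from a parity property of the formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $(X,H)$ be a polarized complex K3 surface. A class $D\in\Pic(X)$ has
\emph{minimal degree} if $D.H$ is the least positive value of $L.H$ for
$L\in\Pic(X)$, and it has \emph{genus} $g$ if $D^2=2g-2$. For such a class, let
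$\Syst^n(r,D,a)$ be Le Potier's moduli space \cite{LP} of pairs $(\E,U)$, where
$\E$ is a stable sheaf of rank $r$ with $c_1(\E)=D$ and $\chi(\E)=r+a$, and
$U\subset H^0(\E)$ is a subspace of dimension $n$. These are the higher rank
stable pairs of Bakker and Jorza \cite{BJ}.

For each $g\geq0$ choose any polarized K3 surface with a class $D_g$ of minimal
degree and genus $g$. (The choices in \cite{BJ} are the section and the fiber of
an elliptic K3 surface for $g=0,1$, and the ample generator in Picard rank one
for $g\geq2$.) Write $\e(\cdot)\in\Z[t,\bar t]$ for the virtual Hodge polynomial,
put $u=t\bar t$, and form the series
\begin{align*}
F^r_n(q,y)&=\sum_{g\geq0}\sum_{k\in\Z}\e\bigl(\Syst^n(r,D_g,k+r)\bigr)\,u^{-g}y^kq^{g-1},\\
S(q)&=\sum_{m\geq0}\e(X^{[m]})\,u^{-m}q^{m-1},
\end{align*}
where $X^{[m]}$ is the Hilbert scheme of $m$ points. We use the notation
\[
[m]=\frac{u^m-1}{u-1}\quad(m\in\Z),\qquad
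\sqnom{m}{n}=\frac{[m][m-1]\cdots[m-n+1]}{[n][n-1]\cdots[1]}\quad(m,n\geq0).
\]
Our purpose is to give a simple proof of the following theorem.

\begin{theoremletter}\label{thmA}
For $n\geq1$ and $0\leq r\leq n$,
\begin{equation}\label{formula}
\begin{split}
F^r_n(q,y)=S(q)\,\frac{u^{r(n-r)}}{[n]}
\sum_{\substack{p\geq n-r\\ \ell\geq r}}&u^{-n\ell-(p-\ell)r}\,[p+\ell]\\[-1ex]
&\times\sqnom{n+\ell-r-1}{n-1}\sqnom{p+r-1}{n-1}y^{p-\ell}q^{p\ell}.
\end{split}
\end{equation}
For $r>n\geq1$ the same identity holds once the powers $q^j$ with $j<-1$ are
deleted from the right side.
\end{theoremletter}

The first assertion is the main theorem of \cite{BJ} (Theorems A and 3.3 there).
The second comes at no extra cost. An approach to $r>n$ through moduli spaces of
negative rank is suggested in \cite[Remark 3.4]{BJ}.

The proof rests on one relation among the polynomials
$N_n(r,a)=\e(\Syst^n(r,D,a))$. For all $n,r\geq0$ and $a\in\Z$,
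\begin{equation}\label{rec}
[n+1]\Bigl(N_{n+1}(r,a)-u^{r+a-n}N_{n+1}(r+1,a+1)\Bigr)=[r+a-n]\,N_n(r,a).
\end{equation}
This determines every $N_n$ from $N_0$, which is the Hodge polynomial of a moduli
space of sheaves. It then remains to check that the coefficients of
\eqref{formula} obey the same relation.

Theorem \ref{thmA} also leads quickly to modularity. Let $E_2,E_4,E_6$ be the
Eisenstein series of level one.

\begin{theoremletter}\label{thmB}
Let $n\geq1$ and $0\leq r\leq n$. Each $q$-coefficient of
$(F^r_n/S)|_{t=\bar t=1}$ is the expansion of a rational function of $y$. After
the substitution $y=e^{iv}$, the coefficient of each power of $v$ lies in
$\Q(i)[E_2,E_4,E_6]$.
\end{theoremletter}

This contains \cite[Theorem B]{BJ}, where the coefficients are placed in a larger
algebra of Eisenstein series of level $\Gamma(4)$.

\subsection{Previous work on stable pairs of rank one}
For $r=0$ and $n=1$ the moduli spaces are relative Hilbert schemes of points on
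the curves of $|D|$, and they parametrize stable pairs in the sense of
Pandharipande and Thomas \cite{PT}. Kawai and Yoshioka \cite{KY} computed their
Hodge polynomials, and Maulik, Pandharipande and Thomas \cite{MPT} used that
computation to prove the Katz--Klemm--Vafa conjecture in primitive classes.

The argument of \cite{KY} is the closest precursor of ours. It compares
$\PP H^0$ with $\PP\Ext^1(\,\cdot\,,\OO)$ by means of a lemma of Yoshioka
\cite{Y1}, and it produces exactly the case $n=0$ of \eqref{rec}. G\"ottsche and
Shende \cite[\S3.2]{GS} give an account of it in which, as here, $[m]$ is allowed
a negative argument.

\subsection{Previous work in higher rank}
The only earlier proof of \eqref{formula} for general $n$ that we know is the one
in \cite{BJ}. It has three stages.
\begin{enumerate}
\item[(a)] Extensions by $\OO^s$, for all $s$, relate each Brill--Noether stratum
to the open stratum of another moduli space.
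\item[(b)] The open strata are eliminated by inverting one infinite matrix of
$u$-binomial coefficients and multiplying by another. Each step requires a
summation identity.
\item[(c)] The coefficients of $y^k$ with $k<0$ are obtained from the others by
Markman's duality \cite{Mar}, which exchanges the ranks $r$ and $n-r$.
\end{enumerate}
Here (a) is needed only for $s=1$, where we prove it directly, and (b) and (c)
are not needed. What is new is the recursion \eqref{rec} for $n\geq1$, together
with the observation that \eqref{formula} satisfies it summand by summand,
whatever the sign of $k$. Apart from foundational facts on moduli spaces and
Hodge polynomials, the one result we quote for Theorem \ref{thmA} is the
deformation type of the moduli spaces of sheaves (Theorem \ref{hilb}). It is the
source of the factor $S(q)$, as it is in \cite{KY} and \cite{BJ}.

The correspondences in (a) also underlie the $\mathfrak{sl}_2$-actions of
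Nakajima \cite{Nak} and of Addington and Takahashi \cite{AT}, and \eqref{rec}
resembles a commutation rule for divided powers. We make no use of these actions.

\subsection*{Outline}
Section \ref{sect:moduli} describes the effect of dividing a stable sheaf by a
section. In Section \ref{sect:hodge} we derive the recursion
(\S\ref{recursion}), solve it to obtain Theorem \ref{thmA} (\S\ref{solving}), and
deduce Theorem \ref{thmB} (\S\ref{modularity}). The one identity used in solving
the recursion is checked in Section \ref{sect:comp}.

\section{Sheaves and stable pairs of minimal degree}\label{sect:moduli}

Fix $(X,H)$ and a class $D$ of minimal degree and genus $g\geq0$. Stability means
Gieseker stability with respect to $H$; see \cite{HL} for the general theory. Put
$\deg\E=c_1(\E).H/D.H$, which is an integer by minimality. A torsion sheaf has
degree $\geq0$, with equality exactly when it has finite length.

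\subsection{Stable Sheaves}

\begin{lemma}\label{criterion}
For a sheaf $\E$ of degree $1$, stability and semistability are both equivalent
to the following condition:
\begin{itemize}
\item[$(*)$] $\E$ has no nonzero subsheaf of finite length, and every quotient of
$\E$ of positive rank has positive degree.
\end{itemize}
\end{lemma}

\begin{proof}
In rank $0$, condition $(*)$ says that $\E$ is pure. Semistable sheaves are pure.
If $\E$ is pure, each nonzero subsheaf has degree $1$ and hence finite colength,
so $\E$ is stable.

In rank $r>0$, a slope semistable sheaf is torsion-free and its quotients of
positive rank have slope at least $1/r$, so it satisfies $(*)$. Conversely,
assume $(*)$. A nonzero torsion subsheaf would have positive degree and leave a
quotient of degree $\leq0$, so $\E$ is torsion-free. A quotient of rank $0<r'<r$
has slope at least $1/r'>1/r$. Thus $\E$ is slope stable, and hence stable.
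\end{proof}

For $r\geq0$ and $a\in\Z$, let $M(r,a)=\Syst^0(r,D,a)$ be the moduli space of
stable sheaves with Mukai vector $(r,D,a)$. A nonzero subsheaf of $\OO$ has rank
$1$ and degree $\leq0$. For $\E\in M(r,a)$, condition $(*)$ therefore gives
$H^2(\E)^*=\Hom(\E,\OO)=0$, so that
\begin{equation}\label{RR}
h^0(\E)-h^1(\E)=r+a.
\end{equation}

The next theorem is due to Mukai, O'Grady, Huybrechts and Yoshioka. See
\cite[Theorem 8.1]{Y2} and, for rank zero, \cite[Corollary 3.5]{Y3}; a survey is
\cite[\S2.2]{Saw}.\footnote{The theorem is usually stated for a general
polarization, and for $r=0$ with $D$ effective and $a\neq0$. This covers our
case. By the proof of Lemma \ref{criterion} there are no strictly slope
semistable sheaves, so moving $H$ into an adjacent chamber does not change
$M(r,a)$. The class $D$ is effective by Riemann--Roch, and twisting by $H$
identifies $M(0,0)$ with $M(0,D.H)$.}

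\begin{theorem}\label{hilb}
The space $M(r,a)$ is empty if $g<ra$. Otherwise it is a smooth projective
variety deformation equivalent to $X^{[g-ra]}$.
\end{theorem}

\subsection{The Strata}\label{strata}
By semicontinuity, $M(r,a)$ is the disjoint union of finitely many reduced
locally closed subschemes
\[
M(r,a)_i=\{\E : h^0(\E)=i\},\qquad i\geq0.
\]
A universal sheaf exists \'etale-locally on each stratum. By \eqref{RR} and
Grauert's theorem, its direct images are vector bundles with fibers $H^0(\E)$ and
$H^1(\E)$, and they commute with base change. Since stable sheaves are simple,
two universal sheaves are locally isomorphic, by an isomorphism that is unique up
to a unit on the base. The Grassmann and flag bundles of these vector bundles and
of their duals therefore descend to $M(r,a)_i$. In particular, the part
$\Syst^n(r,D,a)_i$ of $\Syst^n(r,D,a)$ lying over $M(r,a)_i$ is the bundle with
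fibers $\Gr(n,H^0(\E))$.

\subsection{Dividing by a Section}
The following is a special case of Yoshioka's lemma \cite[Lemma 2.1]{Y1}. We
include a proof.

\begin{lemma}\label{extension}
Let $0\to\OO\to\E\to\F\to0$ be exact, with $\deg\E=1$. Then $\E$ is stable if and
only if $\F$ is stable and the sequence does not split.
\end{lemma}

\begin{proof}
We use the criterion $(*)$, and the vanishing $\Ext^1(T,\OO)=H^1(T)^*=0$ for $T$
of finite length.

Suppose $\E$ is stable. The sequence does not split, because $\Hom(\E,\OO)=0$.
Every quotient of $\F$ is a quotient of $\E$, and by the vanishing every subsheaf
of $\F$ of finite length lifts to $\E$. So $\F$ satisfies $(*)$.

Suppose $\F$ is stable and $\E$ is not. Like $\OO$ and $\F$, the sheaf $\E$ has
no nonzero subsheaf of finite length. So it has a quotient $Q$ of positive rank
and degree $\leq0$, which we may take to be torsion-free. As $Q$ is not a
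quotient of $\F$, the map $\OO\to Q$ is nonzero, hence injective. Its cokernel is
a quotient of $\F$ of degree $\leq0$, so it has rank $0$ and therefore finite
length. By the vanishing, $\OO\to Q$ has a retraction, and $\E\to Q\to\OO$ splits
the sequence.
\end{proof}

Write $\PP V$ for the space of lines in $V$.

\begin{proposition}\label{bijection}
Let $r,i\geq0$ and $a\in\Z$. Let $P\to M(r+1,a+1)_{i+1}$ be the bundle with
fibers $\PP H^0(\E)$, and let $P'\to M(r,a)_i$ be the bundle with fibers
$\PP(H^1(\F)^*)$. There is a bijective morphism $P\to P'$.
\end{proposition}

\begin{proof}
A nonzero section $\OO\to\E$ is injective, since $\E$ is torsion-free. Its
cokernel $\F$ lies in $M(r,a)_i$, by Lemma \ref{extension} and because
$H^1(\OO)=0$. The connecting map $H^1(\F)\to H^2(\OO)\cong\C$ is the class of the
extension under Serre duality $\Ext^1(\F,\OO)\cong H^1(\F)^*$. It is nonzero, so
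it gives a point of $P'$.

A fiberwise injective map of flat families has flat cokernel. The construction
therefore applies \'etale-locally to the tautological family on the reduced
scheme $P$, and it defines a morphism $P\to P'$. By Lemma \ref{extension} again,
forming the extension with a given nonzero class is an inverse on points.
\end{proof}

\section{The Hodge polynomials}\label{sect:hodge}

We keep $X$, $H$, $D$ and $g$ as above.

\subsection{Preparations}
The virtual Hodge polynomial is defined by the mixed Hodge structure on compactly
supported cohomology, and it is additive over stratifications. It is preserved by
a bijective morphism of complex varieties, since such a morphism is an
isomorphism over the strata of a suitable stratification. Put $c(m)=\e(X^{[m]})$
for $m\geq0$ and $c(m)=0$ for $m<0$. Then Theorem \ref{hilb} gives
\begin{equation}\label{initial}
N_0(r,a)=c(g-ra).
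\end{equation}

The bundles of \S\ref{strata} need not be Zariski-locally trivial. As in
\cite[Lemma 3.1]{BJ}, the Leray--Hirsch theorem takes care of this.

\begin{lemma}\label{mult}
An \'etale-locally trivial $\PP^{m-1}$-bundle $Y\to B$ has $\e(Y)=[m]\,\e(B)$.
Moreover,
\begin{equation}\label{sum}
N_n(r,a)=\sum_{i\geq0}\sqnom{i}{n}\,\e\bigl(M(r,a)_i\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The classes $c_1(\omega_{Y/B})^j$, $0\leq j<m$, restrict to a basis of the
rational cohomology of each fiber. Cup product with them is therefore an
isomorphism of mixed Hodge structures
$\bigoplus_jH_c^{*-2j}(B,\Q)(-j)\to H_c^*(Y,\Q)$. This proves the first claim.

For $i\geq n$, consider the bundle of flags
$U_1\subset\dots\subset U_n\subset H^0(\E)$ with $\dim U_j=j$. It is a tower of
projective bundles over $\Syst^n(r,D,a)_i$, and also over $M(r,a)_i$. Hence
\[
[n][n-1]\cdots[1]\;\e\bigl(\Syst^n(r,D,a)_i\bigr)
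=[i][i-1]\cdots[i-n+1]\;\e\bigl(M(r,a)_i\bigr).
\]
Both sides vanish for $i<n$. Summing over $i$ gives \eqref{sum}.
\end{proof}

\subsection{The Recursion}\label{recursion}

\begin{proposition}\label{recprop}
The relation \eqref{rec} holds for all $n,r\geq0$ and $a\in\Z$.
\end{proposition}

\begin{proof}
Put $\chi=r+a$, $m_i=\e(M(r,a)_i)$ and $m_i'=\e(M(r+1,a+1)_i)$. By Proposition
\ref{bijection}, Lemma \ref{mult} and \eqref{RR},
\[
[i+1]\,m'_{i+1}=[i-\chi]\,m_i\qquad(i\geq0).
\]
(For $i\leq\chi$ the space $P'$ is empty and both sides are zero.) Thus
\eqref{sum} gives
\begin{align*}
[n+1]\,N_{n+1}(r,a)&=\sum_{i\geq0}\sqnom{i}{n}[i-n]\,m_i,\\
[n+1]\,N_{n+1}(r+1,a+1)&=\sum_{i\geq0}\sqnom{i}{n}[i+1]\,m'_{i+1}
=\sum_{i\geq0}\sqnom{i}{n}[i-\chi]\,m_i.
\end{align*}
Subtract $u^{\chi-n}$ times the second line from the first, and use
$[i-n]-u^{\chi-n}[i-\chi]=[\chi-n]$.
\end{proof}

\subsection{Solving the Recursion}\label{solving}
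For $n\geq1$ and $x,z\in\Z$, define
\[
w_n(x,z)=\begin{cases}
u^{xz}\displaystyle\sqnom{x+n-1}{n-1}\sqnom{z+n-1}{n-1}&\text{if }x,z\geq0,\\[1ex]
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{closed}
For all $n\geq1$, $r\geq0$ and $a\in\Z$,
\begin{equation}\label{coefficient}
N_n(r,a)=\frac1{[n]}\sum_{\substack{p,\ell\in\Z\\ p-\ell=a-r}}
w_n(\ell-r,\,p+r-n)\,[p+\ell]\,c(g-p\ell).
\end{equation}
\end{theorem}

\begin{proof}
Call the right side $T_n(r,a)$, and put $T_0(r,a)=c(g-ra)$. Only finitely many
pairs $(p,\ell)$ with a given difference have $p\ell\leq g$. So the sum is
finite, and $T_n(r,a)=0$ when $r$ is large and $a-r$ is fixed. The same vanishing
holds for $N_n(r,a)$, since $M(r,a)$ is then empty. Also $T_0=N_0$ by
\eqref{initial}. It is thus enough to show that $T$ satisfies \eqref{rec}, for
then $T=N$ by induction on $n$ and, for fixed $n$ and $a-r$, descending induction
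on $r$.

Fix $n\geq0$. Put $\chi=r+a$, $x=\ell-r$ and $z=p+r-n$, so that $z-x=\chi-n$ in
every summand. With $T$ in place of $N$, the left side of \eqref{rec} is
\begin{equation}\label{lhs}
\sum_{p-\ell=a-r}\Delta_n(x,z)\,[p+\ell]\,c(g-p\ell),
\end{equation}
where
\[
\Delta_n(x,z)=w_{n+1}(x,z-1)-u^{z-x}\,w_{n+1}(x-1,z).
\]
If $n\geq1$, then $\Delta_n(x,z)=[\chi-n]\,w_n(x,z)/[n]$ by Lemma
\ref{identity}(1). So \eqref{lhs} equals $[\chi-n]\,T_n(r,a)$, as required.

If $n=0$, then by Lemma \ref{identity}(2) at most one summand survives. For
$\chi>0$ it is $(p,\ell)=(a,r)$, which gives $[\chi]\,c(g-ra)$. For $\chi<0$ it
is $(p,\ell)=(-r,-a)$, which gives $-u^{\chi}[-\chi]\,c(g-ra)=[\chi]\,c(g-ra)$.
For $\chi=0$ there is none. In each case \eqref{lhs} equals $[\chi]\,T_0(r,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $g\geq0$ and $a=k+r$. Since
\[
(\ell-r)(p+r-n)=p\ell+r(n-r)-n\ell-(p-\ell)r,
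\]
the coefficient of $y^kq^{g-1}$ on the right side of \eqref{formula} is $u^{-g}$
times the right side of \eqref{coefficient}. By Theorem \ref{closed} for $D_g$,
the two sides of \eqref{formula} agree in all degrees $\geq-1$ in $q$. If
$r\leq n$, then $p\ell\geq0$ in every summand, so no lower degree occurs.
\end{proof}

\begin{remark}
For $r>n$ the deletion in Theorem \ref{thmA} is necessary. The summand
$(p,\ell)=(n-r,r)$ has $p\ell<0$, and nothing cancels it, since all summands have
positive coefficients at $t=\bar t=1$.
\end{remark}

\subsection{Euler Characteristics and Quasimodularity}\label{modularity}
We use two classical facts \cite{Zag}. The ring $\Q[E_2,E_4,E_6]$ contains
$\sum_{p,\ell\geq1}p^dq^{p\ell}$ for every odd $d\geq1$, and it is closed under
$q\,d/dq$.

\begin{proof}[Proof of Theorem \ref{thmB}]
At $t=\bar t=1$, Theorem \ref{thmA} reads
\begin{gather*}
\frac{F^r_n}{S}=\sum_{p\geq n-r,\ \ell\geq r}W(p,\ell)\,y^{p-\ell}q^{p\ell},\\
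W(p,\ell)=\frac{p+\ell}{n!\,(n-1)!}\prod_{j=1}^{n-1}(\ell-r+j)(p+r-j).
\end{gather*}
The coefficient of $q^0$ is $\sum_{p\geq n}\binom pny^p=y^n/(1-y)^{n+1}$ if
$r=0$. It is the same function of $y^{-1}$ if $r=n$, and it is zero otherwise. At
$y=e^{iv}$ it becomes a Laurent series in $v$ over $\Q(i)$. The other
$q$-coefficients are Laurent polynomials in $y$.

Since $W$ vanishes for $1\leq\ell<r$ and for $1\leq p<n-r$, the terms of positive
degree in $q$ may be summed over all $p,\ell\geq1$. Their contribution to the
coefficient of $v^s$, for $s\geq0$, is
\[
\frac{i^s}{s!}\sum_{p,\ell\geq1}V(p,\ell)\,q^{p\ell},\qquad
V(p,\ell)=(p-\ell)^s\,W(p,\ell).
\]
The formula for $W$ shows that $V(\ell,p)=-V(-p,-\ell)$. Averaging over the
exchange of $p$ and $\ell$ therefore replaces $V$ by its part of odd total
degree. So the sum is a rational combination of the series
\[
\sum_{p,\ell\geq1}p^{b+d}\ell^{\,b}q^{p\ell}
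=\Bigl(q\frac{d}{dq}\Bigr)^{b}\sum_{p,\ell\geq1}p^{d}q^{p\ell},
\qquad b\geq0,\quad d\geq1\text{ odd},
\]
and these lie in $\Q[E_2,E_4,E_6]$.
\end{proof}

\section{A computation}\label{sect:comp}

It remains to evaluate the difference $\Delta_n$ of \S\ref{solving}.

\begin{lemma}\label{identity}
Let $x,z\in\Z$.
\begin{enumerate}
\item For $n\geq1$ we have $[n]\,\Delta_n(x,z)=[z-x]\,w_n(x,z)$.
\item $\Delta_0(x,z)$ equals $1$ if $x=0<z$, equals $-u^{-x}$ if $z=0<x$, and
vanishes otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x<0$ or $z<0$, every term vanishes. For $x,z\geq0$ the definition of
$w_n$ gives
\begin{align*}
w_{n+1}(x,z-1)&=u^{-x}\,\frac{[x+n][z]}{[n]^2}\,w_n(x,z),\\
u^{z-x}\,w_{n+1}(x-1,z)&=u^{-x}\,\frac{[x][z+n]}{[n]^2}\,w_n(x,z).
\end{align*}
Now $[x+n][z]-[x][z+n]=u^x[n][z-x]$, because both sides equal
$(u^n-1)(u^z-u^x)/(u-1)^2$.

(2) The term $w_1(x,z-1)$ equals $u^{xz-x}$ for $x\geq0$, $z\geq1$, and vanishes
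elsewhere. The term $u^{z-x}w_1(x-1,z)$ equals $u^{xz-x}$ for $x\geq1$, $z\geq0$,
and vanishes elsewhere. They cancel for $x,z\geq1$, which leaves the stated
values.
\end{proof}

\end{document}
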